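\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bo}{\mathrm{box}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Boxicity, shortest paths, and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esperet and Wiechert proved that graphs with no $K_t$-minor have boxicity
$O(t^2\log t)$. We give a short self-contained proof, which also removes
the logarithm: $(2t-3)^2$ interval graphs suffice. They are read off
directly from a greedy partition of the graph into unions of shortest
paths.
\end{abstract}
\maketitle

\section{Introduction}

Given several graphs on the same finite vertex set, their
\emph{intersection} keeps the edges that are present in all of them.
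Following Roberts~\cite{Rob69}, we write $\bo(G)$ for the least number of
interval graphs with intersection $G$, and call it the \emph{boxicity}
of~$G$.

\smallskip

Two interval graphs are enough for an outerplanar graph~\cite{Sch84}, and
three for a planar graph~\cite{Tho86}. For graphs with no $K_t$-minor,
Esperet and Joret~\cite{EJ13} obtained a bound polynomial in $t$, which
Esperet and Wiechert~\cite{EW18} lowered to $O(t^2\log t)$. The latter is
still quoted as the best known bound in~\cite{IKL26}. Some of these graphs
need $\Omega(t\sqrt{\log t})$ interval graphs~\cite{Esp16}.

The proof in~\cite{EW18} has three steps. Boxicity is first bounded by a
variant of the weak 2-coloring number. This parameter is then bounded in
terms of the densities of shallow minors, by counting edges in an auxiliary
graph as in~\cite{NO03}. Finally, these densities are estimated with the
theorem of Kostochka~\cite{Kos84} and Thomason~\cite{Tho84}.

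\smallskip

Here we replace the last two steps by a one-paragraph greedy construction.
The resulting proof counts no edges, relies on no outside result, and gives
a better bound.

\begin{thm}\label{thm:main}
If $t\ge 2$ and $G$ has no $K_t$-minor, then $\bo(G)\le (2t-3)^2$.
\end{thm}

As $(2t-3)^2\le 6t^2\ln t$ for all $t\ge2$, this contains the main theorem
of~\cite{EW18}. It also contains the second theorem of that paper, which
asks for $\tfrac{15}{2}t^2$ circular-arc graphs, since interval graphs are
circular-arc graphs.

\medskip

Recall that the \emph{dimension} $\dim(\cP)$ of a poset $\cP$ is the least
number of linear extensions needed to obtain $\cP$ as their intersection.
A theorem of Adiga, Bhowmick and Chandran~\cite{ABC11} states that
$\dim(\cP)$ is at most twice the boxicity of the comparability graph of
$\cP$. The logarithm therefore disappears from the poset bound
of~\cite{EW18} as well.

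\begin{cor}
If $t\ge2$ and the comparability graph of a poset $\cP$ has no $K_t$-minor,
then $\dim(\cP)\le 2(2t-3)^2$.
\end{cor}

The tools we use are known. The greedy partition is that of Van den Heuvel,
Ossona de Mendez, Quiroz, Rabinovich and
Siebertz~\cite[Lemma~4.1]{HOQRS17}, and goes back to Andreae~\cite{And86}
and Abraham et al.~\cite{AGGNT19}. We associate an interval graph with a
vertex order as Chandran, Francis and Sivadasan do~\cite{CFS10}. Reading
each color class in two directions is an idea from~\cite{EW18}, and
Majumder and Mathew~\cite{MM26} also use orders that are reversed only
within blocks. One extra interval graph accounts for the tree structure, as
in the treewidth bound of Chandran and Sivadasan~\cite{CS07}.

Our contribution is to build the orders from the partition itself. The
circular-arc theorem of~\cite{EW18} uses~\cite{HOQRS17} only through a
bound on the strong 2-coloring number. The partition controls the neighbors
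of whole components, and this is what lets us work with intervals instead
of arcs.

\section{Peelings}\label{sec:peel}

We write $N[v]$ for the set consisting of $v$ and its neighbors in $G$. Two
disjoint vertex sets (or subgraphs) \emph{touch} if an edge joins them. A
\emph{shortest path} of a graph is a path, possibly with one vertex, whose
length is the distance between its ends in that graph.

Let $k\ge1$. A \emph{$k$-peeling} of $G$ is a partition of $V(G)$ into
non-empty sets $T_1,\ldots,T_m$ such that, for each $i$, the graph
$G_i=G-(T_1\cup\cdots\cup T_{i-1})$ has a component $C_i$ with the
following properties:
\begin{itemize}
\item[(a)] $T_i$ is the vertex set of a union of at most $k$ shortest paths
  of $C_i$;
\item[(b)] at most $k$ of the sets $T_1,\ldots,T_{i-1}$ touch $C_i$;
\item[(c)] no component of $G_i$ has fewer vertices than $C_i$.
\end{itemize}
We think of $T_1,T_2,\ldots$ as being removed in turn. By (c), \emph{all of
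$C_i$ is removed before any other vertex of $G_i$}: once $T_i$ is gone,
each remaining piece of $C_i$ is strictly smaller than the other components
of $G_i$.

\begin{thm}\label{thm:box}
If $G$ has a $k$-peeling, then $\bo(G)\le(2k+1)^2$.
\end{thm}

\begin{proof}
Given a linear order on $V(G)$, represent each vertex $v$ by the interval
running from the first vertex of $N[v]$ to $v$. If $uv$ is an edge and $u$
precedes $v$, then both intervals contain $u$, so we obtain an interval
supergraph of $G$. If $u$ precedes all of $N[v]$, then the intervals of $u$
and $v$ are disjoint, and we say that the order \emph{separates} $u$ and
$v$. It thus suffices to find $(2k+1)^2$ orders that together separate all
pairs of distinct non-adjacent vertices.

Using (b), color $T_1,\ldots,T_m$ greedily with $k+1$ colors so that $T_i$
differs in color from every earlier set touching $C_i$. Number the paths of
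each $T_i$ with integers from $\{1,\ldots,k\}$, and give each path a
direction. For $u\in T_i$, choose one of these paths containing $u$, and
let $d(u)$ be the position of $u$ along it. The \emph{label} of $u$ is the
triple
\[
(\text{color of }T_i,\ \text{number of the chosen path},\
\text{parity of }d(u)).
\]
There are $2k(k+1)$ possible labels. For each label $\lambda$, define two
orders $\pi_\lambda^+$ and $\pi_\lambda^-$. Both list the vertices labelled
$\lambda$ in $T_1$, then those in $T_2$, and so on, and end with all the
other vertices in any order. Within each $T_i$, the vertices labelled
$\lambda$ appear by increasing $d$ in $\pi_\lambda^+$ and by decreasing $d$
in $\pi_\lambda^-$. Add one order $\pi_0$ listing $T_m,T_{m-1},\ldots,T_1$,
each set being ordered arbitrarily. This makes $4k(k+1)+1=(2k+1)^2$ orders.

Let $u\in T_i$ and $v\in T_j$ be distinct and non-adjacent, with $i\le j$.
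Note that $v$ is a vertex of $G_i$.

Suppose first that $v\notin C_i$. Every vertex of $N[u]$ lies in $C_i$ or
in $T_1\cup\cdots\cup T_{i-1}$, and is therefore removed before $v$. Hence
$v$ precedes all of $N[u]$ in $\pi_0$.

Suppose now that $v\in C_i$, and let $\lambda$ be the label of $u$. If
neither $\pi_\lambda^+$ nor $\pi_\lambda^-$ separates $u$ and $v$, then
some $x\in N[v]$ precedes $u$ in $\pi_\lambda^+$, and some $y\in N[v]$
precedes $u$ in $\pi_\lambda^-$. Both have label $\lambda$ and lie in
$T_1\cup\cdots\cup T_i$. An earlier set containing $x$ or $y$ would touch
$C_i$ and have the color of $T_i$, which is impossible. So $x,y\in T_i$.
Having the same label, $x,u,y$ lie on one shortest path of $C_i$, with
$d(x)\le d(u)-2$ and $d(y)\ge d(u)+2$. Thus $x$ and $y$ are at distance at
least $4$ in $C_i$. But both are at distance at most $1$ from $v$ in $C_i$,
a contradiction.
\end{proof}

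\section{Peelings and excluded minors}\label{sec:minor}

It remains to find a peeling. The construction below is the one
from~\cite{HOQRS17}, always applied to a smallest component.

\begin{thm}\label{thm:peel}
If $t\ge3$ and $G$ has no $K_t$-minor, then $G$ has a $(t-2)$-peeling.
\end{thm}

\begin{proof}
We choose sets $T_1,T_2,\ldots$, each inducing a connected subgraph, while
maintaining the following property, which is vacuous for $i=1$.
\begin{quote}
For every component $C$ of $G_i$, those sets among $T_1,\ldots,T_{i-1}$
that touch $C$ also touch one another.
\end{quote}
If $G_i$ is non-empty, let $C_i$ be a smallest component of $G_i$, and let
$Q_1,\ldots,Q_s$ be the earlier sets touching it. Contracting each of
$Q_1,\ldots,Q_s,C_i$ to a vertex yields a $K_{s+1}$-minor, so $s\le t-2$.
Fix a vertex $r$ of $C_i$. For each $Q_j$, take a shortest path of $C_i$
from $r$ to some vertex with a neighbor in $Q_j$. Let $T_i$ consist of the
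vertices of these paths (or of $r$ alone, if $s=0$). Then (a), (b) and (c)
hold, and $T_i$ is connected and touches every $Q_j$. A component of
$G_{i+1}$ outside $C_i$ is a component of $G_i$ that $T_i$ does not touch.
A component inside $C_i$ can be touched only by $Q_1,\ldots,Q_s,T_i$, which
touch one another. So the property is maintained.
\end{proof}

Theorems~\ref{thm:box} and~\ref{thm:peel} give Theorem~\ref{thm:main} for
$t\ge3$. For $t=2$ the graph has no edge, so it is an interval graph and
the bound holds too.

\medskip

Scott and Wood~\cite{SW20} asked for the maximum boxicity of graphs with no
$K_t$-minor, which now lies between $\Omega(t\sqrt{\log t})$ and $O(t^2)$.
Our proof spends one factor of $t$ on the colors and another on the paths,
and we do not know whether both are needed.

\begin{qn}
Is there an $\varepsilon>0$ such that graphs with no $K_t$-minor have
boxicity $O(t^{2-\varepsilon})$?
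\end{qn}

\end{document}
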